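\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\io{\int_\Omega}
\def\Ho{H^1_0(\Omega)}
\def\Fucik{Fu\v{c}\'{\i}k}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\underline{\sf #1}\hspace{2mm}}{\hfill{\em q.e.d.}\par\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the variational characterization of the first curve of the \Fucik\ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -
We give a short proof of the theorem of Molle and Passaseo on the first nontrivial curve of the \Fucik\ spectrum of the Dirichlet Laplacian, in an arbitrary bounded domain. The equation satisfied by the minimizers is obtained from a linear Poisson problem, a convexity inequality and the intermediate value theorem. The continuity and the asymptotes of the curve follow because it is the graph of a decreasing involution. No approximation, deformation, multiplier rule or regularity theory is needed.}

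\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^N$, $N\ge1$, and write $u^\pm=\max\{\pm u,0\}$. A pair $(\alpha,\beta)\in\R^2$ belongs to the \Fucik\ spectrum $\Sigma$ when the problem
\begin{equation}\label{F}
-\Delta u=\beta u^+-\alpha u^-\quad\mbox{in }\Omega,\qquad u\in\Ho,
\end{equation}
has a weak solution $u\not\equiv0$. This set goes back to the work of \Fucik\ \cite{Fu} and Dancer \cite{Da} on equations whose nonlinearity has different slopes at $-\infty$ and $+\infty$.

If $\lambda_1<\lambda_2\le\ldots$ are the Dirichlet eigenvalues of $-\Delta$, the solutions of constant sign produce the two trivial lines $\alpha=\lambda_1$ and $\beta=\lambda_1$. The rest of $\Sigma$ begins with a curve through $(\lambda_2,\lambda_2)$, which de Figueiredo and Gossez \cite{dFG} constructed variationally. The same curve was later described by a mountain pass level in \cite{CdFG} and by an optimal partition problem in \cite{CTV}.

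Molle and Passaseo \cite{MP} (see also the announcement \cite{MPl}) showed that it can be found by prescribing the Rayleigh quotient of $u^+$ and minimizing that of $u^-$. The main difficulty is to prove that a minimizer yields a solution of \eqref{F}, since the functionals $u\mapsto\io|Du^\pm|^2dx$ are not differentiable. They overcome it by minimizing a regularized functional on a set of Nehari type and then removing the regularization. This scheme has recently been carried over to a sublinear problem in \cite{ACP}.

Here we prove their result, \cite[Theorem 2.1]{MP}, in full and directly. We relax the constraint on $u^+$ to an inequality, so that a minimizer $u$ exists by compactness. Then we insert $tu^+-(1-t)u^-$ in the right-hand side of \eqref{F} and solve the resulting linear problem. By convexity, the solution has negative energy unless it coincides with $tu^+-(1-t)u^-$. For some $t\in[0,1]$ its positive and negative parts have the same energy, and by minimality these two energies cannot both be negative. For this $t$, therefore, $tu^+-(1-t)u^-$ solves \eqref{F}.

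Several ingredients are borrowed. The closest work is that of Bobkov and Galimov \cite{BG}, who approximate higher eigenvalues of the $p$-Laplacian by solving a family of Poisson problems of the same kind and choosing the parameter that balances the two parts of the solution. They balance Rayleigh quotients, and Remark \ref{R1} explains what is gained by balancing energies. The convexity inequality is the usual descent estimate for a difference of convex functions (see \cite{PL}). The general plan of lowering the energy of the functions $su^+-tu^-$ and then meeting the constraint again is familiar from the theory of nodal solutions, where it is carried out by deformations (see \cite{BWW} and also \cite{CTV,MP}).

Section 2 contains the whole proof. In Section 3, which is not needed for it, we recover the comparison made in \cite{MP} between the first curve and the curves of \cite{MPim}, and we set our argument beside the earlier ones.

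\section{Variational characterization of the first curve}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ and $e_1$ for the positive first eigenfunction with $\|e_1\|_2=1$. No regularity of $\partial\Omega$ is assumed.

\begin{teo}\label{T}
For $\beta>\lambda_1$, define
\begin{equation}\label{ab}
\alpha_\beta=\inf\left\{\io|Du^-|^2dx\ :\ u\in\Ho,\ \|u^\pm\|_2=1,\ \io|Du^+|^2dx=\beta\right\}.
\end{equation}
Then the following properties hold.
\begin{itemize}
\item[(i)] The infimum is a minimum and $\alpha_\beta>\lambda_1$. For every minimizer $\bar u_\beta$ there is $\mu_\beta>0$ such that $u_\beta=\mu_\beta\bar u_\beta^+-\bar u_\beta^-$ solves \eqref{F} with $\alpha=\alpha_\beta$. In particular, $(\alpha_\beta,\beta)\in\Sigma$.
\item[(ii)] If $\alpha>\lambda_1$ and $(\alpha,\beta)\in\Sigma$, then $\alpha_\beta\le\alpha$.
\item[(iii)] The function $\beta\mapsto\alpha_\beta$ is continuous and strictly decreasing in $]\lambda_1,+\infty[$, and $\alpha_{\lambda_2}=\lambda_2$.
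\item[(iv)] If $\beta\to+\infty$, then $\alpha_\beta\to\lambda_1$ and $u_\beta^-\to e_1$ in $\Ho$. If $\beta\to\lambda_1$, then $\alpha_\beta\to+\infty$ and $u_\beta^+/\|u_\beta^+\|_2\to e_1$ in $\Ho$.
\end{itemize}
\end{teo}

For $v\in\Ho\setminus\{0\}$, let $Q(v)=\|Dv\|_2^2/\|v\|_2^2$. Recall that $Q\ge\lambda_1$, with equality only at the multiples of $e_1$, and that $Q\ge\lambda_2$ on the functions orthogonal to $e_1$.

Suppose that $\alpha,\beta>\lambda_1$ and that $u\not\equiv0$ solves \eqref{F}. Testing with $e_1$ gives
\begin{equation}\label{e1}
(\beta-\lambda_1)\io u^+e_1\,dx=(\alpha-\lambda_1)\io u^-e_1\,dx,
\end{equation}
so $u$ changes sign. Testing also with $u^+$ and $u^-$, we get
\begin{equation}\label{sol}
u^\pm\not\equiv0,\qquad Q(u^+)=\beta,\qquad Q(u^-)=\alpha.
\end{equation}

We shall work with the relaxed problem
\begin{equation}\label{rel}
a(\beta)=\inf_{u\in K_\beta}Q(u^-),\qquad K_\beta=\{u\in\Ho\ :\ u^\pm\not\equiv0,\ Q(u^+)\le\beta\},
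\end{equation}
which is not affected by multiplying $u^+$ and $u^-$ by two positive constants.

\begin{prop}\label{P1}
For every $\beta>\lambda_1$, the infimum $a(\beta)$ is attained and $a(\beta)>\lambda_1$.
\end{prop}

\begin{pf}
By density, there is $\varphi\in C_c^\infty(\Omega)\setminus\{0\}$ with $Q(\varphi)<\beta$. If $\psi\in C_c^\infty(\Omega\setminus\supp\varphi)$ and $\psi\not\equiv0$, then $|\varphi|-|\psi|\in K_\beta$, so $K_\beta\neq\emptyset$.

A minimizing sequence with $\|u_n^\pm\|_2=1$ is bounded in $\Ho$. Along a subsequence, $u_n\to u$ in $L^2(\Omega)$ for some $u\in\Ho$. Hence $u_n^\pm\to u^\pm$ in $L^2(\Omega)$ and weakly in $\Ho$. Thus $\|u^\pm\|_2=1$, $Q(u^+)\le\beta$ and $Q(u^-)\le a(\beta)$, that is, $u$ is a minimizer. Since $u^-$ vanishes where $u>0$, it is not a multiple of $e_1$, and so $a(\beta)>\lambda_1$.
\end{pf}

The next proposition is the main step.

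\begin{prop}\label{P2}
Let $\beta>\lambda_1$ and $\alpha=a(\beta)$. If $u\in K_\beta$ and $Q(u^-)\le\alpha$, then $\mu u^+-u^-$ solves \eqref{F} for some $\mu>0$, and $Q(u^+)=\beta$.
\end{prop}

\begin{pf}
The function $G(s)=\beta(s^+)^2+\alpha(s^-)^2$ is convex, and $G'=2g$ with $g(s)=\beta s^+-\alpha s^-$. For $v\in\Ho$ set
\[
J(v)=\io\big[|Dv|^2-G(v)\big]dx,\qquad\mbox{so that}\quad J(v)=J(v^+)+J(-v^-).
\]
For $t\in[0,1]$, define $v_t$ and $w_t$ in $\Ho$ by
\[
v_t=tu^+-(1-t)u^-,\qquad -\Delta w_t=g(v_t)=t\beta u^+-(1-t)\alpha u^-.
\]
The assumptions on $u$ give $J(v_t)\le0$. Moreover $w_t=tw_1+(1-t)w_0$, and $w_0\le0\le w_1$ by the weak maximum principle. The convexity of $G$ and the equation for $w_t$ yield
\begin{align*}
\io[G(w_t)-G(v_t)]\,dx&\ge2\io g(v_t)(w_t-v_t)\,dx=2\io Dw_t\cdot D(w_t-v_t)\,dx\\
&=\|Dw_t\|_2^2-\|Dv_t\|_2^2+\|D(w_t-v_t)\|_2^2,
\end{align*}
that is,
\begin{equation}\label{desc}
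J(w_t)+\|D(w_t-v_t)\|_2^2\le J(v_t)\le0\qquad\forall t\in[0,1].
\end{equation}

The function $h(t)=J(w_t^+)-J(-w_t^-)$ is continuous, because the maps $v\mapsto v^\pm$ are continuous in $\Ho$. By \eqref{desc}, $h(0)=-J(w_0)\ge0$ and $h(1)=J(w_1)\le0$. Hence $h(\tau)=0$ for some $\tau\in[0,1]$, which means
\[
J(w_\tau^+)=J(-w_\tau^-)=\tfrac12J(w_\tau).
\]
If this number were negative, we would have $w_\tau^\pm\not\equiv0$, $Q(w_\tau^+)<\beta$ and $Q(w_\tau^-)<\alpha$, against the definition of $\alpha=a(\beta)$. So $J(w_\tau)\ge0$, and \eqref{desc} forces $w_\tau=v_\tau$.

Thus $v_\tau\not\equiv0$ solves \eqref{F}. Applying \eqref{sol} to $v_\tau$, we find $0<\tau<1$ and $Q(u^+)=\beta$, and we can take $\mu=\tau/(1-\tau)$.
\end{pf}

\begin{prop}\label{P3}
The function $a$ is strictly decreasing and $a(a(\beta))=\beta$ for every $\beta>\lambda_1$.
\end{prop}

\begin{pf}
Let $u$ be a minimizer for $\alpha=a(\beta)$, and let $\beta'>\beta$. Then $u\in K_{\beta'}$ and $Q(u^+)\neq\beta'$, so Proposition \ref{P2} implies $a(\beta)=Q(u^-)>a(\beta')$.

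Since $-u\in K_\alpha$, we have $a(\alpha)\le\beta$. Let $v$ be a minimizer for $a(\alpha)$ and put $z=-v$. Then $Q(z^+)=a(\alpha)\le\beta$ and $Q(z^-)\le\alpha$. Proposition \ref{P2}, applied to $z$, gives $a(\alpha)=\beta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T}]
The functions admissible in \eqref{ab} belong to $K_\beta$. On the other hand, by Proposition \ref{P2}, a minimizer of \eqref{rel} with $\|u^\pm\|_2=1$ is admissible in \eqref{ab}. Hence $\alpha_\beta=a(\beta)$, the infimum \eqref{ab} is attained, and all its minimizers are minimizers of \eqref{rel}. Now (i) follows from Propositions \ref{P1} and \ref{P2}, and (ii) follows from \eqref{sol}.

By Proposition \ref{P3}, $a$ is a decreasing bijection of $]\lambda_1,+\infty[$ onto itself. Therefore it is continuous, it tends to $\lambda_1$ at $+\infty$ and to $+\infty$ at $\lambda_1$, and it has a fixed point $\lambda>\lambda_1$. By (i), $\lambda$ is an eigenvalue, so $\lambda\ge\lambda_2$. Using (ii) with $(\lambda_2,\lambda_2)\in\Sigma$, we obtain
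\[
\lambda_2\le\lambda=a(\lambda)\le a(\lambda_2)\le\lambda_2.
\]
This proves (iii) and the limits of $\alpha_\beta$ in (iv).

Finally, let $v$ stand for $u_\beta^-$ when $\beta\to+\infty$, and for $u_\beta^+/\|u_\beta^+\|_2$ when $\beta\to\lambda_1$. In both cases $v\ge0$, $\|v\|_2=1$ and $Q(v)\to\lambda_1$. Write $v=ce_1+z$ with $c=\io ve_1\,dx\ge0$. Since $z$ is orthogonal to $e_1$,
\[
\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\|Dz\|_2^2\le\|Dz\|_2^2-\lambda_1\|z\|_2^2=Q(v)-\lambda_1\to0.
\]
Hence $z\to0$ in $\Ho$ and $c=(1-\|z\|_2^2)^{1/2}\to1$, so $v\to e_1$ in $\Ho$.
\end{pf}

\section{Comparison with other curves and final remarks}

For $N\ge2$, put $\sigma(\beta)=\beta^{(N-2)/2}$ if $N\ge3$ and $\sigma(\beta)=\log\beta$ if $N=2$. For every integer $k\ge1$ and all large $\beta$, Molle and Passaseo constructed pairs $(\alpha_{k,\beta},\beta)\in\Sigma$ such that $\sigma(\beta)(\alpha_{k,\beta}-\lambda_1)$ has a positive limit as $\beta\to+\infty$ (see \cite{MPim} and the summary in \cite[Theorem 3.1 and Proposition 3.2]{MP}). They distinguish these curves from the first one by the following estimate, \cite[Proposition 3.3]{MP}. We keep their idea of placing a small positive bump where $e_1$ is small, and only shorten the computation by a standard identity.

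\begin{prop}\label{P4}
If $N\ge2$, then $\sigma(\beta)(\alpha_\beta-\lambda_1)\to0$ as $\beta\to+\infty$.
\end{prop}

\begin{pf}
Fix $y\in\Omega$. Let $r=c_N/\sqrt\beta$ be the radius for which $B(y,r)$ has first Dirichlet eigenvalue $\beta$, and let $\varphi\ge0$ be a corresponding eigenfunction, extended by zero. Put $\rho=2r$ if $N\ge3$ and $\rho=\sqrt r$ if $N=2$. Take $\beta$ so large that $r<\rho$ and $\overline B(y,\rho)\subset\Omega$.

Let $\eta$ be the continuous function which equals $0$ in $B(y,r)$, equals $1$ outside $B(y,\rho)$, and in between is affine in $|x-y|$ if $N\ge3$, or in $\log|x-y|$ if $N=2$. Then $\|D\eta\|_2^2$ is a constant times $r^{N-2}$ in the first case and is $4\pi/\log(1/r)$ in the second. So $\sigma(\beta)\|D\eta\|_2^2\le C_N$ for large $\beta$.

We have $\varphi-\eta e_1\in K_\beta$. Testing the equation for $e_1$ with $\eta^2e_1$, we get
\[
0<\alpha_\beta-\lambda_1\le Q(\eta e_1)-\lambda_1=\frac{\|e_1D\eta\|_2^2}{\|\eta e_1\|_2^2}.
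\]
Since $\|\eta e_1\|_2\to1$ and $e_1$ is continuous at $y$, it follows that
\[
\limsup_{\beta\to+\infty}\sigma(\beta)(\alpha_\beta-\lambda_1)\le C_N\,e_1(y)^2\qquad\forall y\in\Omega.
\]
To conclude, note that $\inf_\Omega e_1=0$. Otherwise, for small $\delta>0$, the function $\min\{e_1,\delta\}\in\Ho$ would be a nonzero constant.
\end{pf}

Together with the result recalled above, this gives \cite[Corollary 3.4]{MP}.

\begin{cor}
If $N\ge2$ and $k\ge1$, then $\alpha_\beta<\alpha_{k,\beta}$ for all large $\beta$.
\end{cor}

\begin{rem}\label{R1}{\em
In \cite{BG}, which concerns eigenvalues (the case $\alpha=\beta$), the parameter is chosen so that $Q(w_t^+)=Q(w_t^-)$. These quotients make sense only while $w_t$ changes sign. Accordingly, the existence of a root is proved there by studying their behaviour at the ends of that range, for a bounded initial function whose zero set has measure zero. Neither property is known in advance for a minimizer of \eqref{rel}. The function $h$ in Proposition \ref{P2} is instead continuous on all of $[0,1]$, and its signs at the endpoints are read from \eqref{desc}. That $w_\tau$ changes sign comes out as a consequence.
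}\end{rem}

\begin{rem}{\em
Proposition \ref{P2} takes the place of the following steps of \cite{MP}: the minimization of the regularized functional, the deformation argument which shows that its minimizers are critical points, their strong convergence, and the upper and lower bounds for their positive parts. Propositions \ref{P2} and \ref{P3} also replace all the modifications of supports used there to saturate the constraint and to prove monotonicity and continuity.

The related characterization in \cite{CTV} is reached by minimizing sums of $p$-th powers of eigenvalues, deriving differential inequalities and regularity for the minimizers, and letting $p\to\infty$. In \cite{dFG} and \cite{CdFG} the curve is defined by other variational problems and has other parameters. A proof of Theorem \ref{T} along those lines needs one of these constructions first, and then an identification of its levels and solutions with those of \eqref{ab}.
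}\end{rem}

\begin{rem}{\em
Theorem \ref{T} applies to every minimizer of \eqref{ab}, and not only to those selected by an approximation. Moreover, by \eqref{e1}, the constant $\mu_\beta$ is determined by the minimizer:
\[
\mu_\beta=\frac{(\alpha_\beta-\lambda_1)\io\bar u_\beta^-e_1\,dx}{(\beta-\lambda_1)\io\bar u_\beta^+e_1\,dx}.
\]
}\end{rem}

\end{document}
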